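\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\title{A Short Proof of Bootstrap Validity for Subvector Inference\\ with Many Moment Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the finite sample size guarantee of Belloni, Bugni and Chernozhukov for the penalized bootstrap with many moment inequalities, including the MinMax central limit theorem on which it rests. The sample is compared directly with its multiplier version, whose second moments are exactly the same. The errors of the comparison are controlled by a single probability vector, the gradient of a smoothed MinMax, and studentization is removed by monotonicity. We keep the original approximation error and improve the remainder in the size bound. We also show that a smoothness hypothesis used in the original proof, but missing from its statement, cannot be dropped.
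\end{abstract}

\section{Introduction}

This paper revisits subvector inference in partially identified models with many moment inequalities. The natural test statistic in these models is a MinMax: the largest studentized violation of the inequalities, minimized over the parameters allowed by the null hypothesis. Its distribution depends on how slack the inequalities are, and it need not have a limit when their number grows.

For a fixed number of inequalities, Bugni, Canay and Shi \cite{BCS} obtained valid critical values from a bootstrap that divides the estimated slackness by a tuning parameter. Loh \cite{Loh} extends this asymptotic theory to general minimax criteria. Chernozhukov, Chetverikov and Kato \cite{CCK19} allow many inequalities when the null hypothesis fixes the whole parameter. Belloni, Bugni and Chernozhukov \cite{BBC}, henceforth BBC, handle many inequalities and profiling together, with finite sample bounds. Their headline result (Corollary 1) is derived from their Theorem 2 on the penalized bootstrap. That theorem depends on two comparison results for the MinMax of a random matrix, their Theorems 10 and 11. Peccati and Turchi \cite{PT} later gave related comparisons for Gaussian and Gaussian-subordinated matrices.

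Our contribution is a simpler proof of Theorems 2, 10 and 11 of BBC. It uses four short lemmas and one Lindeberg argument. We take no result from BBC. The only substantial facts quoted are standard maximal inequalities for VC type classes and the Gaussian isoperimetric inequality. The other procedures in BBC (discard resampling, minimum resampling and self-normalization) are not treated here.

Several ingredients come from earlier work. The smoothed MinMax, and the separate treatment of very slack models, are from BBC. The shrinkage of the parameter in Lemma \ref{lem:shrink} is from \cite{BCS} and Lemma 8 of BBC. Combining a smoothed maximum with Lindeberg's method goes back to Chatterjee \cite{Ch}, and the stability of its weights under small shifts is used in \cite{CCK13,CCK16}. Deng and Zhang \cite{DZ} and Koike \cite{Ko} compare a sample with its multiplier version by a randomized Lindeberg method, in the case of maxima. We randomize by independent coin tosses, as in the interpolation of Knowles and Yin \cite{KY}.

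Section \ref{sec:setup} defines the test and Section \ref{sec:overview} explains the simplifications. Sections \ref{sec:main} and \ref{sec:comparison} state the size guarantee and the MinMax comparison. The appendices contain an example and all the proofs.

\section{Setup and Test Statistics}\label{sec:setup}

The data $D=(W_i)_{i=1}^n$ are i.i.d.\ with law $P$ and empirical measure $P_n$. The true parameter $\theta^*$ lies in
\[
\Theta_I=\{\theta\in\Theta\subset\R^d:\ \E[m_j(W,\theta)]\le0\text{ for all }j\in[p]\},\qquad [p]=\{1,\dots,p\}.
\]
We test $H_0:h(\theta^*)=\bar h$. Put $\Lambda=\{\theta\in\Theta:h(\theta)=\bar h\}$ and $\Lambda_0=\Lambda\cap\Theta_I$, so that $\Lambda_0\neq\emptyset$ under $H_0$. For an array $x$ indexed by $\Lambda\times[p]$, write
\[
M(x)=\inf_{\theta\in\Lambda}\max_{j\in[p]}x_{\theta j},\qquad \|x\|_\infty=\sup_{\theta,j}|x_{\theta j}|.
\]
The functional $M$ is monotone, positively homogeneous and 1-Lipschitz for $\|\cdot\|_\infty$. Products of arrays are entrywise.

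Let $\sigma_{\theta j}^2$ and $\hat\sigma_{\theta j}^2$ be the variances of $m_j(\cdot,\theta)$ under $P$ and $P_n$, and let $(\xi_i)$ be i.i.d.\ $N(0,1)$, independent of $D$. Set
\begin{gather*}
f_{\theta j}=m_j(\cdot,\theta)/\sigma_{\theta j},\qquad \mu_{\theta j}=Pf_{\theta j},\qquad B=\sqrt n\,\mu,\qquad \rho_{\theta j}=\sigma_{\theta j}/\hat\sigma_{\theta j},\\
v_{\theta j}=\sqrt n(P_n-P)f_{\theta j},\qquad v^*_{\theta j}=\frac1{\sqrt n}\sum_{i=1}^n\xi_i\{f_{\theta j}(W_i)-P_nf_{\theta j}\}.
\end{gather*}
Then $\rho(v+B)$ is the array of studentized sample moments. The test statistic and, for a tuning parameter $\kappa\ge1$, the penalized bootstrap statistic are
\[
T=M\big(\rho(v+B)\big),\qquad R=M\big(\rho v^*+\kappa^{-1}\rho(v+B)\big).
\]
Any convention may be used if some $\hat\sigma_{\theta j}$ vanishes. Write $\P_D$ for probability given the data. For $\alpha\in(0,1)$, the critical value $c=c(D)$ is the $(1-\alpha)$-quantile of $R$ under $\P_D$. We assume throughout that the function classes are pointwise measurable and that the suprema and infima are measurable.

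\section{Overview of the Proof}\label{sec:overview}

BBC pass from $v$ to a Gaussian process and from there to $v^*$. We go from $v$ to $v^*$ in one step. If $X_i$ is the centered array of moment functions at $W_i$, then $X_i$ and $\xi_iX_i$ have the same mean and the same covariance. One Lindeberg comparison therefore gives the tail bound, with no limiting Gaussian process and no coupling construction.

The comparison needs three derivatives of a smoothed MinMax. BBC compute the third derivative tensor and bound its twelve terms separately. We differentiate only along the direction of the increment. Every term is then an average under one probability vector, and H\"older's inequality bounds them all.

Studentization is handled without identifying the inequalities that nearly bind. If $\|\rho-1\|_\infty\le\tau<1$, then
\begin{equation}\label{eq:stud}
|M(\rho x)-M(x)|\le\tau|M(x)|.
\end{equation}
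Indeed, $x-\tau|x|\le\rho x\le x+\tau|x|$ entrywise, and $M$ commutes with the continuous increasing maps $u\mapsto u\pm\tau|u|$.

Finally, the tail bound holds at deterministic thresholds, whereas $c$ is random. BBC substitute one for the other. We justify this step by showing, through Gaussian isoperimetry, that $c$ is nearly constant.

\section{Theoretical Guarantees}\label{sec:main}

A class $\cF$ with envelope $F$ is VC type with constants $\bar A\ge e$ and $\nu\ge1$ if its $L^2(Q)$ covering number at radius $\epsilon\|F\|_{Q,2}$ is at most $(\bar A/\epsilon)^\nu$, for all $\epsilon\in(0,1]$ and all finitely supported $Q$.

\medskip\noindent\textbf{Condition MB.} {\it The set $\Lambda$ is convex and contained in $[-\sqrt n,\sqrt n]^d$. Moreover:
\begin{enumerate}
\item[(i)] $\cF=\{f_{\theta j}\}$ is VC type with envelope $F$ and constants $\bar A,\nu$. For constants $b\ge\sigma>0$ and $q>6$, we have $\|F\|_{P,q}\le b$ and $P|f|^k\le\sigma^2b^{k-2}$ for $f\in\cF$ and $k=2,3,4$.
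\item[(ii)] $P(f_{\theta j}-f_{\theta'j})^2\le L_C\|\theta-\theta'\|^\chi$ on $\Lambda$, where $\chi\ge1$.
\item[(iii)] $\max_j\mu_{\theta j}\ge\vartheta\min\{\delta_0,\mathrm{dist}(\theta,\Lambda_0)\}$ for $\theta\in\Lambda\setminus\Lambda_0$, where $\vartheta,\delta_0>0$.
\item[(iv)] Each gradient $\nabla_\theta\mu_{\theta j}$ is bounded by $L_G$ and is $L_G$-Lipschitz on $\Lambda$.
\end{enumerate}}

Since each $f_{\theta j}$ has variance one, $\sigma\ge1$. We normalize the upper bound $L_G$ so that $L_G\ge1$ and $L_G\ge\vartheta$.\footnote{The second inequality is automatic unless (iii) is vacuous: compare (iii) with $\max_j\mu_{\theta j}\le L_G\,\mathrm{dist}(\theta,\Lambda_0)$ at a point of $\Lambda$ whose distance from $\Lambda_0$ is small and positive.}
For $\gamma\in(0,1)$, let $\bar w$ be the $(1-\gamma)$-quantile of $\|v\|_\infty\vee\|\rho v^*\|_\infty$, and define
\begin{align*}
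K&=(d/\chi)\log(nL_G)+\nu\{\log n\vee\log(p\bar Ab/\sigma)\},\\
\delta&=\frac{(b\sigma^2K^2)^{1/3}}{\gamma^{1/3}n^{1/6}}+\frac{(b\sigma)^{1/2}K^{3/4}}{\gamma^{1/q}n^{1/4}}+\frac{bK}{\gamma^{1/q}n^{1/2-1/q}}+\frac{\bar w}{\kappa}\\
&\qquad+\frac{L_G\kappa\sigma^2K}{\gamma^{2/q}n^{1/2}\vartheta^2}+L_C^{1/2}\Big(\frac{\kappa\sigma K^{1/2}}{\gamma^{1/q}n^{1/2}\vartheta}\Big)^{\chi/2}\frac{K^{1/2}}{\gamma^{1/q}},\\
\mathcal A&=\sup_{\epsilon\ge\delta}\epsilon^{-1}\P(|R-c|\le\epsilon).
\end{align*}
These are the quantities $K_n$, $\delta_n^{PR}$ and $\mathcal A_n^{PR}$ of BBC.

\begin{theorem}\label{thm:main}
Suppose that Condition MB and $H_0$ hold and that $K^3\le n$. Then
\begin{align}
\P(T\ge t)&\le\P(R\ge t-C\delta)+C(\gamma+n^{-1})\qquad\text{for all }t\in\R,\label{eq:tail}\\
\P(T\ge c)&\le\alpha+C\mathcal A\delta+C(\gamma+n^{-1}).\label{eq:size}
\end{align}
The constant $C$ depends only on $q,\chi,\delta_0,b$ and, in \eqref{eq:size}, on $\alpha$.
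\end{theorem}

This is Theorem 2 of BBC, where the last term of \eqref{eq:size} is the larger $C(\gamma+n^{-1})^{1/2}$. As in BBC, $b$ is a constant of the problem. It affects $C$ only through a threshold $n_0$ below which the bounds are trivial.

\begin{remark}[The Lipschitz gradient]
The printed Condition MB of BBC only bounds the gradient. The proof of their Lemma 8 also uses that the gradient is $L_G$-Lipschitz, so we have written this into (iv). Example \ref{ex:kink} shows that \eqref{eq:tail} is false if the gradient is only bounded.
\end{remark}

\section{Comparison for the MinMax Functional}\label{sec:comparison}

In this section $M(x)=\min_k\max_jx_{kj}$ for $x\in\R^{N\times p}$, and $a=(k,j)$ denotes an entry. We write $A^\epsilon$ for the closed $\epsilon$-neighborhood of $A\subset\R$, and $S_X=n^{-1/2}\sum_iX_i$.

\begin{theorem}\label{thm:comp}
Let $(X_i)_{i=1}^n$ and $(Y_i)_{i=1}^n$ each be a sequence of independent centered random matrices in $\R^{N\times p}$ with finite third moments. Let $L\ge\log(Np\vee2)$. For every $B\in\R^{N\times p}$, $\epsilon>0$ and Borel set $A$,
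\[
\P\big(M(B+S_X)\in A\big)\le\P\big(M(B+S_Y)\in A^{4\epsilon}\big)+C\Big\{\frac{L\Delta}{\epsilon^2}+\frac{L^2(\Gamma_X+\Gamma_Y)}{\epsilon^3\sqrt n}\Big\}.
\]
Here $C$ is universal, $\Delta=n^{-1}\sum_i\|\Cov(X_i)-\Cov(Y_i)\|_\infty$, and
\[
\Gamma_X=\max_a\frac1n\sum_i\E|X_{ia}|^3+\frac1n\sum_i\E\big[\|X_i\|_\infty^3\,1\{\|X_i\|_\infty>\epsilon\sqrt n/L\}\big].
\]
\end{theorem}

If $Y_i\sim N(0,\Cov(X_i))$, then $\Delta=0$ and $\E|Y_{ia}|^3\le2\E|X_{ia}|^3$. With $L=\log(Np)$ this gives Theorem 10 of BBC. Taking both sequences to be i.i.d.\ Gaussian and letting $n\to\infty$ gives their Theorem 11:

\begin{corollary}\label{cor:gauss}
For centered Gaussian matrices $Z$ and $Z'$,
\[
\P\big(M(B+Z)\in A\big)\le\P\big(M(B+Z')\in A^{4\epsilon}\big)+CL\epsilon^{-2}\|\Cov(Z)-\Cov(Z')\|_\infty.
\]
\end{corollary}

\appendix
\section{Example}

\begin{example}\label{ex:kink}\rm
Let $\Lambda=[0,1]$ and $W=(W^{(1)},W^{(2)})\sim N(0,I_2)$, and take
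\[
m_1=W^{(1)}+\theta,\qquad m_2=W^{(2)}-\psi(\theta),\qquad \psi(\theta)=(\theta^2+n^{-3/4})^{1/2}-n^{-3/8}.
\]
Apart from the Lipschitz property of the gradient, Condition MB holds with constants free of $n$. For $\kappa=n^{1/4}$ and $\gamma=1/\log n$ we have $\delta\to0$. Substitute $\theta=s/\sqrt n$ in $T$ and $\theta=\kappa s/\sqrt n$ in $R$, and note that
\[
0\le\sqrt n\,\psi(s/\sqrt n)\le s^2n^{-1/8},\qquad s-n^{-1/8}\le\kappa^{-1}\sqrt n\,\psi(\kappa s/\sqrt n)\le s.
\]
For independent standard normal $Z_1,Z_2$, it follows that
\[
T\to_d Z_1\vee Z_2,\qquad R\to_d\inf_{s\ge0}\{(Z_1+s)\vee(Z_2-s)\}=Z_1\vee\tfrac12(Z_1+Z_2).
\]
At $t=0$, the two sides of \eqref{eq:tail} tend to $3/4$ and $5/8$, so the inequality fails.
\end{example}

\section{Proofs of Section \ref{sec:main}}

We may assume that $n$ is large and $\gamma$ is small, since otherwise $C(\gamma+n^{-1})\ge1$. We may also assume $\gamma\ge1/n$. Indeed, raising $\gamma$ to $1/n$ lowers $\delta$, and hence also lowers $\mathcal A\delta=\sup_{\lambda\ge1}\lambda^{-1}\P(|R-c|\le\lambda\delta)$.

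For a large constant $C_0=C_0(q)$, put
\begin{gather*}
w=\frac{C_0\sigma K^{1/2}}{\gamma^{1/q}},\qquad \tau=\frac{C_0b\sigma K^{1/2}}{\gamma^{2/q}n^{1/2}},\qquad r=\frac{3\kappa w}{\vartheta\sqrt n},\\
\omega(x)=\sup\{|x_{\theta j}-x_{\theta'j}|:\ \|\theta-\theta'\|\le r,\ j\in[p]\}.
\end{gather*}
The definition of $\delta$ gives directly
\begin{equation}\label{eq:rates}
K\tau\le C(\delta^2\wedge\delta^3),\qquad L_Grw/\vartheta\le C\delta,\qquad L_C^{1/2}r^{\chi/2}K^{1/2}\gamma^{-1/q}\le C\delta,\qquad n^{-1/2}\le\delta.
\end{equation}
Since $K\le n^{1/3}$, $\gamma\ge1/n$ and $q>6$, we also have, for $n\ge n_0(b,q)$,
\begin{equation}\label{eq:small}
bK^{1/2}n^{2/q-1/2}\le1,\qquad \tau\le1/2,\qquad \tau w\le\delta.
\end{equation}
The first two left sides are at most $C_0b^2n^{2/q-1/3}$. The ratio of $\tau w$ to the first term of $\delta$ is at most $C_0^2b^2n^{-1/18}$.

Lemma \ref{lem:event} below provides a set of samples $\cE$, with $\P(\cE)\ge1-C\gamma$, on which
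\begin{equation}\label{eq:E}
\|v\|_\infty\le w\wedge\bar w,\qquad \omega(v)\le C\delta,\qquad \sup_{f,g\in\cF}|\Cov_{P_n}(f,g)-\Cov_P(f,g)|\le\tau.
\end{equation}
On $\cE$ we have $|\rho_{\theta j}^{-2}-1|\le\tau\le1/2$, so $\|\rho-1\|_\infty\le\tau$ and \eqref{eq:stud} applies. The lemma also provides an event $\cE^*\subset\cE$, with $\P_D(\cE^*)\ge1-C/n$ for each $D\in\cE$, on which
\begin{equation}\label{eq:Estar}
\|v^*\|_\infty\le w,\qquad \omega(v^*)\le C\delta,\qquad |\bar\xi|\le\tau,\qquad\text{where }\bar\xi=n^{-1}\textstyle\sum_i\xi_i.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We start with a reduction that is needed only for \eqref{eq:size}. Given $D\in\cE$, each entry of $\rho v^*$ is the inner product of $\xi$ with a unit vector, so $R$ is a 1-Lipschitz function of $\xi$. The Gaussian isoperimetric inequality \cite{Bo} says that the $u$-neighborhood of a set of standard Gaussian measure at least $\alpha$ has measure at least $\Phi(\Phi^{-1}(\alpha)+u)$. Apply it to $\{\xi:R\ge c\}$. For some $\eta=\eta(\alpha)>0$, we get
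\begin{equation}\label{eq:iso}
\P_D(R>c)\le\alpha,\qquad \P_D(R\ge c-u)\ge\alpha+\eta u\quad(0\le u\le1).
\end{equation}
Thus $\mathcal A\delta\ge\eta(\delta\wedge1)\P(\cE)$, and \eqref{eq:size} is trivial unless $\delta$ is below a small constant of our choice. The entries of $\rho v^*$ are conditionally $N(0,1)$, so $\bar w\ge1/2$ and $\kappa\ge\bar w/\delta\ge1/(2\delta)$. In proving \eqref{eq:size} we therefore assume that $\delta$ is small and $\kappa\ge2$.

\medskip\noindent{\it Case 1: $M(B)<-9w$.} On $\cE^*$ we have $T<-4w$ by \eqref{eq:stud}, and $\|\rho v^*\|_\infty\le2w$. Since $R\ge T/\kappa-\|\rho v^*\|_\infty$,
\[
T-R\le(1-\kappa^{-1})T+\|\rho v^*\|_\infty\le\|\rho v^*\|_\infty/\kappa .
\]
The right side is at most $\bar w/\kappa\le\delta$ with probability at least $1-\gamma$, which gives \eqref{eq:tail}. If $\kappa\ge2$, the middle expression is negative. Then $\P_D(R>T)\ge1-C/n>\alpha$ for $D\in\cE$, so $T<c$ on $\cE$. This gives \eqref{eq:size}.

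\medskip\noindent{\it Case 2: $M(B)\ge-9w$.} Under $H_0$ we also have $M(B)\le0$. So on $\cE^*$ both $M(v+B)$ and $M(v^*+(v+B)/\kappa)$ are at most $11w$ in absolute value. By \eqref{eq:stud}, $\tau w\le\delta$ and $\|v\|_\infty/\kappa\le\delta$,
\begin{equation}\label{eq:approx}
|T-M(v+B)|\le C\delta,\qquad |R-M(v^*+B/\kappa)|\le C\delta\qquad\text{on }\cE^*.
\end{equation}

Let $\Lambda'\subset\Lambda$ be an $(nL_G)^{-1}$-net with $N\le(1+2nL_G\sqrt{nd})^d$ points, and let $M'$ be the MinMax over $\Lambda'\times[p]$. Since $d\le\chi K\le\chi n$, we have $\log(Np\vee2)\le L:=CK$. The mesh is at most $r$, because $\vartheta\le L_G$. Hence on $\cE^*$, for $x\in\{v,v^*\}$ and $\lambda\in[0,1]$,
\begin{equation}\label{eq:net}
|M'(x+\lambda B)-M(x+\lambda B)|\le\omega(x)+n^{-1/2}\le C\delta.
\end{equation}

On the net, take $X_i=(f_{\theta j}(W_i)-\mu_{\theta j})_{\theta,j}$ and $Y_i=\xi_iX_i$. Then $S_X=v$, $S_Y=v^*+\bar\xi v$ and $\Delta=0$. The entries of $X_i$ and $Y_i$ have third absolute moments at most $Cb\sigma^2$, and $\E\|X_i\|_\infty^q+\E\|Y_i\|_\infty^q\le Cb^q$. By Markov's inequality, the error in Theorem \ref{thm:comp} with $\epsilon=\delta$ is at most
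\[
C\Big\{\frac{b\sigma^2K^2}{\delta^3n^{1/2}}+\frac{b^qK^{q-1}}{\delta^qn^{q/2-1}}\Big\}\le C\gamma,
\]
where we used the first and third terms of $\delta$. Therefore, with $C$ growing from line to line,
\begin{align*}
\P(T\ge t)&\le_{(1)}\P\big(M'(v+B)\ge t-C\delta\big)+C\gamma\\
&\le_{(2)}\P\big(M'(v^*+\bar\xi v+B)\ge t-C\delta\big)+C\gamma\\
&\le_{(3)}\P\big(M(v^*+B)\ge t-C\delta\big)+C\gamma\\
&\le_{(4)}\P(R\ge t-C\delta)+C\gamma.
\end{align*}
Here (1) uses \eqref{eq:approx} and \eqref{eq:net}, and (2) is Theorem \ref{thm:comp}. Step (3) uses $\|\bar\xi v\|_\infty\le\tau w\le\delta$ and \eqref{eq:net}. Step (4) uses Lemma \ref{lem:shrink} with $x=v^*$, followed by \eqref{eq:rates} and \eqref{eq:approx}. This proves \eqref{eq:tail}.

For \eqref{eq:size}, take two samples $D,D'\in\cE$. Under each of $\P_D$ and $\P_{D'}$, the array $v^*$ is centered Gaussian, and $R$ is within $C\delta$ of $M'(v^*+B/\kappa)$ with probability at least $1-C/n$. The two covariance matrices differ by at most $2\tau$ in each entry. Apply Corollary \ref{cor:gauss} with $\epsilon=\delta$. Since $K\tau/\delta^2+1/n\le C\delta$ by \eqref{eq:rates}, there is a constant $C_1$ such that
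\[
\P_D(R\ge t)\le\P_{D'}(R\ge t-C_1\delta)+C_1\delta\qquad\text{for all }t.
\]
Choose $t=c(D)-u$ with $u=2C_1\delta/\eta\le1$. By \eqref{eq:iso}, $\P_{D'}(R\ge t-C_1\delta)>\alpha$, so $c(D')\ge c(D)-u-C_1\delta$. Consequently the deterministic number $t_0=\inf_{D\in\cE}c(D)$ satisfies $t_0\le c\le t_0+C\delta$ on $\cE$. Applying \eqref{eq:tail} at $t_0$,
\[
\P(T\ge c)\le\P(T\ge t_0)+C\gamma\le\P(R\ge c-C\delta)+C\gamma\le\alpha+C\mathcal A\delta+C\gamma.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:shrink}
If $\|x\|_\infty\le w$, then $M(x+B)\le M(x+B/\kappa)+\omega(x)+CL_Grw/\vartheta$.
\end{lemma}

\begin{proof}
Since $M(B)\le0$, we have $M(x+B)\le M(B)/\kappa+w\le M(x+B/\kappa)+2w$. This suffices if $r\ge\delta_0$, because $L_G\ge\vartheta$.

Suppose $r<\delta_0$. As $M(x+B/\kappa)\le w$, this infimum may be restricted to those $\theta$ with $\max_j(x_{\theta j}+B_{\theta j}/\kappa)<2w$. Any such $\theta$ has $\max_j\mu_{\theta j}<3\kappa w/\sqrt n=\vartheta r$. By Condition MB(iii), there is $\theta_0\in\Lambda_0$ with $\|\theta-\theta_0\|\le r$. Let $\theta'=\theta_0+(\theta-\theta_0)/\kappa\in\Lambda$. The Lipschitz gradient and $B_{\theta_0j}\le0$ give
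\[
B_{\theta'j}\le(1-\kappa^{-1})B_{\theta_0j}+\frac{B_{\theta j}}\kappa+\frac{\sqrt nL_Gr^2}{2\kappa}\le\frac{B_{\theta j}}\kappa+\frac{3L_Grw}{2\vartheta}.
\]
Also $x_{\theta'j}\le x_{\theta j}+\omega(x)$. Add the two bounds, maximize over $j$, and take the infimum over $\theta$.
\end{proof}

\begin{lemma}\label{lem:event}
There are events $\cE$ and $\cE^*$ with the probabilities stated above on which \eqref{eq:E} and \eqref{eq:Estar} hold.
\end{lemma}

\begin{proof}
We quote two standard bounds. Let $\mathcal H$ be VC type with envelope $H$ and constants $A',\nu'$. For $\beta,\varsigma>0$, put $J=\nu'\log\{A'(1\vee\beta/\varsigma)\}$.
\begin{enumerate}
\item[(a)] If $\|H\|_{P,s}\le\beta$ for some $s\ge2$ and $\sup_{\mathcal H}Pf^2\le\varsigma^2$, then with probability at least $1-\gamma$,
\[
\sup_{f\in\mathcal H}|\sqrt n(P_n-P)f|\le C_s\gamma^{-1/s}\big(\varsigma J^{1/2}+\beta Jn^{1/s-1/2}\big).
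\]
This combines Corollary 5.1 of \cite{CCK14} with Theorem 5.1 there, whose two free parameters we set to $t=\gamma^{-2/s}$ and $\alpha=\gamma^{-1/s}$.
\item[(b)] If $\|H\|_{P_n,2}\le\beta$ and $\sup_{\mathcal H}\mathrm{Var}_{P_n}(f)\le\varsigma^2$, then with $\P_D$-probability at least $1-1/n$,
\[
\sup_{f\in\mathcal H}\Big|n^{-1/2}\sum_i\xi_i\{f(W_i)-P_nf\}\Big|\le C\varsigma(J+\log n)^{1/2}.
\]
This is Dudley's bound combined with Borell's inequality \cite[Corollary 2.2.8 and Proposition A.2.1]{VW}.
\end{enumerate}
The classes $\cF\cdot\cF$ and $\mathcal D=\{f_{\theta j}-f_{\theta'j}:\|\theta-\theta'\|\le r,\ j\in[p]\}$ are VC type with constants $C\bar A,2\nu$ and envelopes $F^2$ and $2F$ \cite[Theorem 2.10.20]{VW}. In each application below, $J\le CK$.

Apply (a) to $\cF$, $\cF\cdot\cF$ and $\mathcal D$, with $(s,\beta,\varsigma)$ equal respectively to
\[
(q,\,b,\,\sigma),\qquad(q/2,\,b^2,\,b\sigma),\qquad(q,\,2b,\,L_C^{1/2}r^{\chi/2}+\sigma n^{-1/2}).
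\]
In the first two cases, \eqref{eq:small} shows that the first term of the bound dominates. With probability at least $1-3\gamma$, we obtain
\[
\|v\|_\infty\le C_qw/C_0,\qquad \sup_{f,g\in\cF}|(P_n-P)fg|\le C_q\tau/C_0,\qquad \omega(v)\le C\delta.
\]
Moreover $|P_nf\,P_ng-Pf\,Pg|\le2\sigma\|v\|_\infty/\sqrt n+\|v\|_\infty^2/n\le C_q\tau/C_0$. Take $C_0$ large. Let $\cE$ be the event that these bounds hold, that $\|v\|_\infty\le\bar w$, and that $P_nF^2\le nb^2$. The last two requirements fail with probability at most $\gamma+1/n$.

On $\cE$, the empirical variances are at most $2\sigma^2$ on $\cF$ and at most $L_Cr^\chi+4\tau$ on $\mathcal D$. Hence (b), with $\beta=2b\sqrt n$, and \eqref{eq:rates} give
\[
\|v^*\|_\infty\le C\sigma K^{1/2}\le w,\qquad \omega(v^*)\le CK^{1/2}(L_Cr^\chi+4\tau)^{1/2}\le C\delta.
\]
Finally, $|\bar\xi|\le(2\log n/n)^{1/2}\le\tau$ with probability at least $1-2/n$.
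\end{proof}

\section{Proofs of Section \ref{sec:comparison}}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Multiply $X_i$ and $Y_i$ by $L/(\epsilon\sqrt n)$, and multiply $B$ and $A$ by $L/\epsilon$. In these units, put
\begin{align*}
\Delta_i&=\|\Cov(X_i)-\Cov(Y_i)\|_\infty,\\
c_{ia}&=\E[|X_{ia}|^3\,1\{\|X_i\|_\infty\le1\}]+\E[|Y_{ia}|^3\,1\{\|Y_i\|_\infty\le1\}]\le2,\\
t_i&=\E[\|X_i\|_\infty^3\,1\{\|X_i\|_\infty>1\}]+\E[\|Y_i\|_\infty^3\,1\{\|Y_i\|_\infty>1\}].
\end{align*}
With $\varphi$ as in Lemma \ref{lem:test}, it suffices to show that
\begin{equation}\label{eq:goal}
\E\varphi\Big(B+\sum_iX_i\Big)-\E\varphi\Big(B+\sum_iY_i\Big)\le\frac CL\Big\{\sum_i\Delta_i+\max_a\sum_ic_{ia}+\sum_it_i\Big\}.
\end{equation}
Only the marginal laws of the two sequences matter, so we take them to be independent of each other. For $s\in[0,1]$, use independent coin tosses to set $U_i=X_i$ with probability $s$ and $U_i=Y_i$ otherwise. Let $S=B+\sum_iU_i$ and $S_i=S-U_i$. The expectation of $\varphi(S)$ is affine in the bias of each coin, so
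\[
\frac{d}{ds}\E\varphi(S)=\sum_i\E[\varphi(S_i+X_i)-\varphi(S_i+Y_i)].
\]
Expand both terms around $S_i$, which is independent of $(X_i,Y_i)$. The terms of orders zero and one cancel. By Lemma \ref{lem:test}, the $i$th summand is at most
\[
\frac CL\Big\{\Delta_i+\E\sum_a\pi_a(S_i)c_{ia}+t_i\Big\}.
\]
If $\|U_i\|_\infty\le1$, then $\pi_a(S_i)\le e^4\pi_a(S)$ by Lemma \ref{lem:G}. The opposite event has probability at most $t_i$, and $\sum_a\pi_a(S_i)c_{ia}\le2$ always. Thus
\[
\sum_i\E\sum_a\pi_a(S_i)c_{ia}\le e^4\,\E\sum_a\pi_a(S)\sum_ic_{ia}+2\sum_it_i\le e^4\max_a\sum_ic_{ia}+2\sum_it_i.
\]
Integrating over $s$ gives \eqref{eq:goal}.
\end{proof}

\section{Technical Lemmas}

For $x\in\R^{N\times p}$, let $Q_k(x)=\sum_je^{x_{kj}}$ and $G(x)=-\log\sum_kQ_k(x)^{-1}$. Bounding each sum by its largest term, and by that term times the number of terms, gives $-\log N\le G-M\le\log p$. In particular, $|G-M|\le L$.

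\begin{lemma}\label{lem:G}
The gradient $\pi=\nabla G$ is a probability vector, and
\[
\pi_a(x+z)\le e^{4\|z\|_\infty}\pi_a(x),\qquad \sum_{a,a'}|\partial_a\partial_{a'}G|\le4.
\]
The derivatives in the direction $z$ satisfy $|\partial_z^\ell G|\le22\big(\sum_a\pi_a|z_a|^3\big)^{\ell/3}$ for $\ell=1,2,3$.
\end{lemma}

\begin{proof}
Differentiation gives
\[
\pi_{kj}=\frac{Q_k^{-1}}{\sum_lQ_l^{-1}}\cdot\frac{e^{x_{kj}}}{Q_k},\qquad\text{that is,}\qquad\log\pi_{kj}=x_{kj}-2\log Q_k+G.
\]
So $\pi$ is a probability vector. The gradients of $x_{kj}$, $\log Q_k$ and $G$ each have $\ell_1$-norm one. Hence $\|\nabla\log\pi_a\|_1\le4$, which gives both displayed bounds.

Write $\langle\cdot\rangle$ for expectation under $\pi$, a bar for conditional expectation given the row $k$, and a prime for $\partial_z$. Then $(\log Q_k)'=\bar z$ and $\bar z'=\overline{z^2}-\bar z^2$. Therefore $\pi'=\pi u$ with $u=z-2\bar z+\langle z\rangle$, and
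\[
G'=\langle z\rangle,\qquad G''=\langle zu\rangle,\qquad G'''=\langle zu^2\rangle-2\big\langle z(\overline{z^2}-\bar z^2)\big\rangle+\langle z\rangle\langle zu\rangle.
\]
Let $m=\|z\|_{L^3(\pi)}$. By Jensen's inequality, $\|u\|_{L^3(\pi)}\le4m$ and $\|\overline{z^2}-\bar z^2\|_{L^{3/2}(\pi)}\le m^2$. H\"older's inequality now bounds the three derivatives by $m$, $4m^2$ and $(16+2+4)m^3$.
\end{proof}

\begin{lemma}\label{lem:test}
For each Borel set $A\subset\R$ there is a smooth function $\varphi$ with $1\{M\in A\}\le\varphi\le1\{M\in A^{4L}\}$ and $\sum_{a,a'}|\partial_a\partial_{a'}\varphi|\le C/L$. The remainder in the second order Taylor expansion of $\varphi(x+z)$ around $x$ is at most, in absolute value,
\[
\frac CL\Big\{1\{\|z\|_\infty\le1\}\sum_a\pi_a(x)|z_a|^3+1\{\|z\|_\infty>1\}\|z\|_\infty^3\Big\}.
\]
\end{lemma}

\begin{proof}
Take a fixed smooth density on $[-1,1]$, dilate it to $[-L,L]$, and convolve it with the indicator of $A^{2L}$. The result $g$ satisfies $1_{A^L}\le g\le1_{A^{3L}}$. Also $|g^{(\ell)}|\le CL^{-\ell}\le C/L$ for $\ell=1,2,3$, since $L\ge\log2$. Set $\varphi=g\circ G$. The first claim follows from $|G-M|\le L$. The chain rule and Lemma \ref{lem:G} give the Hessian bound, and also
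\[
|\partial_z^3\varphi|=|g'''G'^3+3g''G'G''+g'G'''|\le\frac CL\sum_a\pi_a|z_a|^3.
\]
On the segment from $x$ to $x+z$, the last sum is always at most $\|z\|_\infty^3$. When $\|z\|_\infty\le1$, it is at most $e^4\sum_a\pi_a(x)|z_a|^3$.
\end{proof}

\end{document}
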